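\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ob}[1]{\overline{#1}}

\begin{document}

\title{Narrow Multiquarks Without Exotic Quantum Numbers at Large
$N_c$ in QCD(AS)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exotic quantum numbers are shown to be unnecessary for the existence
of narrow, unmixed multiquark hadrons in QCD(AS), the large $N_c$
extrapolation of QCD in which quarks carry two antisymmetrized color
indices.  At leading order the theory conserves the cyclic sequence of
flavors around a color trace, up to reversal and the cancellation of
neighboring quark-antiquark pairs.  Under the standard large $N_c$
assumptions, each such sequence labels an infinite tower of hadrons
with widths $O(1/N_c^2)$.  The known exotic tetraquarks are the
sequences of length four.  With three flavors there are, for every
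$k \geq 3$, states of $k$ quarks and $k$ antiquarks that have
non-exotic flavor and yet decouple from mesons and glueballs, contrary
to an earlier claim.  For equal quark masses the multiquarks form
degenerate multiplets whose dimensions grow exponentially with $k$.
For example, a flavor-singlet hexaquark is degenerate with a ${\bf
27}$ and a ${\bf 64}$ of SU(3).  The towers constructed here have
masses of at least $k m_\pi$.
\end{abstract}

\maketitle

Much of what can be said about hadron structure without solving QCD
comes from expanding in the inverse number of colors, $1/N_c$, at
fixed $g^2 N_c$~\cite{tHooft,Witten}.  One use of the expansion is to
decide which kinds of hadron can be told apart in principle.  With
quarks in the fundamental representation [QCD(F)], glueballs decouple
from mesons as $N_c \to \infty$~\cite{Witten}, and hybrids with exotic
$J^{PC}$ become narrow~\cite{Hybrid}.  This note concerns the same
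question for multiquarks, meaning hadrons built from $k$ quarks and
$k$ antiquarks with $k \geq 2$ held fixed.

In QCD(F) the evidence for such states is weak.
Weinberg~\cite{Weinberg} found that the classic arguments against
tetraquarks~\cite{Witten,Coleman} are inconclusive, and the widths and
mixings that tetraquarks would have were then worked
out~\cite{Knecht,CLPR}.  However, a dispersive argument excludes
exotic tetraquarks from the leading connected diagrams~\cite{CLF}.
Studies of subleading diagrams~\cite{MPR,LMS} constrain tetraquark
poles without establishing them.  Bound tetraquarks have been
constructed for heavy quarks, in a regime where a ratio of quark
masses grows with $N_c$~\cite{Allaman}.

More is known in QCD(AS), where the quarks are antisymmetric two-index
color tensors~\cite{CR,ASV}.  This theory also reduces to QCD at
$N_c=3$.  Cohen and Lebed~\cite{CL} showed that its large $N_c$ limit
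contains flavor-exotic tetraquarks with widths $O(1/N_c^2)$.
Following them, we call a multiquark ``true'' if all of its
leading-order components contain at least $k$ quarks and $k$
antiquarks.  Because pair annihilation is unsuppressed in QCD(AS),
they used exotic flavor to guarantee this property.  They argued that
there are no true tetraquarks with non-exotic flavor, and they closed
by stating that non-exotic hexaquarks and higher states also mix with
ordinary hadrons.

Here we show that the last statement fails once there are three
flavors.  What protects a multiquark in QCD(AS) is a conservation law
much stronger than flavor conservation, and the exotic tetraquarks of
Ref.~\cite{CL} are its simplest consequence.  We derive this law and
show that each of its sectors contains narrow hadrons.  We then obtain
their decay selection rules, their degeneracies, and a lower bound on
their masses.

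The mechanism is that quark lines in a planar diagram cannot cross.
It is known from loop models and spin chains that noncrossing lines
enlarge a U($n$) symmetry, as explained by Read and Saleur~\cite{RS}.
The spaces of flavor tensors used below, and their characters under
rotations, appear in that literature~\cite{RS,Jones,Roux}.
Noncrossing flavor lines also underlie the O($n$) matrix
model~\cite{Kostov} and bases of color-ordered
amplitudes~\cite{Melia}.  To our knowledge, the consequences for the
hadron spectrum have not been drawn before.

Our dynamical assumptions are the usual ones~\cite{Witten,CL}.  The
leading $N_c$ dependence and flavor structure of a correlation
function are taken to be those of its leading Feynman diagrams, summed
to all orders.  The theory is taken to confine and to have a smooth
large $N_c$ limit, so that intermediate states forming one color trace
represent single hadrons.  We take positive quark masses, $\theta=0$,
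and $N_f \leq 5$ flavors, as asymptotic freedom requires at large
$N_c$.  The statements below about diagrams hold at every order in
$g^2 N_c$, while those about hadrons rest on these assumptions.

Consider the single-trace source
\begin{equation}
J_w = N_c^{-k} \, \Tr \left( \ob{q}_{f_1} \, q_{f_2} \cdots
\ob{q}_{f_{2k-1}} \, q_{f_{2k}} \right) ,
\label{source}
\end{equation}
where $q_{ab}$ and $\ob{q}^{ab}$ are canonically normalized fields,
multiplied as antisymmetric color matrices, and the $f_j$ are flavors
in the mass basis.  The Dirac structure is arbitrary, and covariant
derivatives and factors of $gF_{\mu\nu}$ may be inserted anywhere.
Gauge invariance forces $q$ and $\ob{q}$ to alternate.  Glueball
sources have $k=0$, and meson and hybrid sources have $k=1$.  We
picture the quark fields as the sites of a ring, joined by $2k$ links,
and record their flavors in the word
\begin{equation}
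w = \ob{f}_1 \, f_2 \cdots \ob{f}_{2k-1} \, f_{2k} \, .
\end{equation}
The trace is cyclic, and transposing it reverses the order of the
fields at the cost of a sign.  Rotating or reversing $w$ therefore
gives the same family of sources.

Regard $w$ as an element of the free group generated by the flavors,
with $\ob{f} = f^{-1}$.  Call a word {\em reduced\/} if no two
neighbors on the ring are inverse to each other.  Every word can be
reduced by repeatedly deleting such neighbors.  Two words are
conjugate in the free group if and only if their reduced forms differ
by a rotation~\cite{MKS}.  We write $[w]$ for the reduced form of $w$,
taken up to rotation and reversal.

A single contraction shows why neighbors are special.  The quark
propagator carries the color factor $\delta^a_c \delta^b_d -
\delta^a_d \delta^b_c$, so for any color matrices $X$ and $Y$ it gives,
up to a constant,
\begin{equation}
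\ob{q}^{ab} X_b{}^{c} \, q_{cd} \, Y^d{}_a \; \to \;
\Tr X \Tr Y - \Tr ( X Y^T ) \, .
\end{equation}
For neighbors $X=1$, and the result is $(N_c-1) \Tr Y$.  This factor
compensates for the change in the normalization of Eq.~(\ref{source})
when a pair is lost.  If other quarks separate the pair on both sides,
the factor is absent.

To extend this observation to all orders, rescale the fields so that
the action is $N_c$ times a single trace.  Each propagator then gives
$1/N_c$, each interaction vertex and each color loop gives $N_c$, and
Eq.~(\ref{source}) is a trace with no prefactor.  The two terms of the
quark propagator are an untwisted and a twisted double line.  Filling
in the color loops of a connected double-line diagram thus produces a
closed surface, which need not be orientable.  If the diagram has $r$
sources and the surface has Euler characteristic $\chi$, it scales as
\begin{equation}
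N_c^{\chi - r} \, .
\label{count}
\end{equation}
The sphere gives $N_c^{2-r}$, and every other surface is smaller by at
least one power of $N_c$.

The SU($N_c$) trace subtraction in the gluon propagator does not
change this conclusion.  It deletes a double line and supplies a
factor $1/N_c^2$.  If $p$ such deletions leave $c$ surfaces, then $p
\geq c-1$, and the exponent of $N_c$ is
\begin{equation}
\sum_{i=1}^c \chi_i - 2p - r \; \leq \; 2 - r -
\sum_{i=1}^c (2 - \chi_i) \, .
\end{equation}
At leading order every surface is again a sphere, and the following
argument applies to each of them.

Orient the sphere and remove a small disk around each source.  Every
interaction vertex has either no quark legs or two of the same flavor.
The quark lines, including the internal loops, are therefore disjoint
directed curves of definite flavor that end only on the disks.  Now
follow any closed path on the sphere.  On meeting a line of flavor
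$f$, write $f$ or $\ob{f}$ according to whether the line crosses from
the right or from the left.  Since the lines neither cross nor branch,
deforming the path with its base point fixed can only insert or delete
a pair $f\ob{f}$ or $\ob{f}f$.  The resulting element of the free
group is thus unchanged by the deformation.

A path that runs out from the base point, circles the $i$th source
counterclockwise and returns gives an element $v_i$ conjugate to $w_i$
or to its reverse.  The $r$ paths can be chosen so that their product
is contractible.  Hence every leading-order diagram satisfies
\begin{equation}
v_1 v_2 \cdots v_r = 1 \, .
\label{rule}
\end{equation}
The word of $J_{w'}^\dagger$ is $w'^{-1}$, so the case $r=2$ gives
\begin{equation}
\langle J_w(x) J_{w'}^\dagger(0) \rangle_{\rm conn} = O(1/N_c)
\quad {\rm if} \ [w] \neq [w'] \, .
\label{orth}
\end{equation}
Allowed two-point functions are $O(N_c^0)$.  Thus $[w]$ is conserved
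at large $N_c$, for arbitrary quark masses.

One can say more when both sources have nonempty reduced words.
Suppose a quark line returns to the source it left.  It divides the
sphere into two regions, one of which does not contain the other
source.  Any quark legs entering that region must pair off among
themselves without crossing, so an innermost returning line joins two
neighboring sites.  This is impossible for a reduced word.  All $2k$
lines therefore run from one source to the other.  They preserve the
cyclic order up to reversal, and they carry quarks to quarks.  Their
pairing is thus an element $h$ of the dihedral group $D_k$, which
consists of the $k$ rotations by an even number of sites and the $k$
reflections through opposite sites.

We can now identify the intermediate states.  A cut divides the
diagram into two connected parts, each containing one source.  On a
sphere such a cut is a single closed curve, so the quarks and gluons
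that it crosses form a single color trace.  As in
Refs.~\cite{Witten,CL}, the leading-order correlator is then saturated
by single hadrons.  The curve can be deformed into a circle around
either source.  Its word therefore reduces to $[w]$, and it crosses at
least $k$ quarks and $k$ antiquarks.

It remains to check that Fermi statistics does not make the correlator
vanish.  Let $k \geq 2$.  Take the same Dirac component for every $q$,
and likewise for every $\ob{q}$, and apply $(\nu \cdot D)^j$ to the
field at site $j$, where $\nu$ is a fixed null vector.  At zero
coupling the leading spectral function is proportional to the squared
norm of a $2k$-particle wave function.  Apart from a common spinor
factor, this wave function is
\begin{equation}
\sum_{h \in D_k} \pm \, (h t) \prod_{j=1}^{2k}
\left( \nu \cdot p_{h(j)} \right)^j ,
\label{free}
\end{equation}
where $t$ is the flavor tensor of the source and $ht$ is $t$ with its
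sites permuted.  The monomials are distinct and of equal degree, so
they are linearly independent even at fixed total momentum.  Hence
Eq.~(\ref{free}) is nonzero for every $t \neq 0$.  By asymptotic
freedom, the correlator at large spacelike momentum then contains
logarithms, which no finite set of poles can reproduce~\cite{Witten}.

We arrive at our main result.  {\em For every reduced word $w$ of
length $2k \geq 4$, large $N_c$ QCD(AS) has an infinite tower of true
multiquarks with $k$ quarks and $k$ antiquarks.  Their mixing with all
hadrons of different $[w]$, including mesons, hybrids and glueballs,
is $O(1/N_c)$.}  Here ``mixing'' refers to the normalized two-point
function, or equivalently to the off-diagonal mass matrix.  Nothing in
the derivation requires the total flavor to be exotic.

For $k=2$ each quark is a neighbor of both antiquarks, so a reduced
word does have exotic flavor.  With only two flavors, the reduced
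words are $(\ob{u}d)^k$ and $(\ob{d}u)^k$, which are again exotic.  In
these two cases we recover the conclusions of Ref.~\cite{CL}.  With
three flavors, however, consider
\begin{equation}
H = N_c^{-3} \Tr \left[ (\ob{u} d) (\ob{s} u) (\ob{d} s) \right] ,
\label{hexa}
\end{equation}
where Dirac indices are contracted within each parenthesis and color
indices around the whole ring.  This source is a Lorentz scalar with
no net flavor.  Yet its word is reduced, because each quark sits
opposite its own antiquark.  Charge conjugation gives the same $[w]$
with the Dirac indices contracted on the other three links.  The sum
of the two operators is therefore nonzero, and since its six fields
are distinct, so is its free planar correlator.  It creates true
hexaquarks with $J^{PC}=0^{++}$ and all flavor charges zero.

More generally, the words
\begin{equation}
(\ob{u} d)^{\ell} \; \ob{s} \; (u \ob{d})^{\ell'} s \, , \qquad
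\ell, \ell' \geq 1 \, ,
\label{family}
\end{equation}
are reduced and have $k = \ell + \ell' + 1$.  They carry no net flavor
if $\ell = \ell'$, and the flavor of a charged pion if $\ell =
\ell'+1$.  True multiquarks with non-exotic flavor thus exist for
every $k \geq 3$.

The interactions of these states follow from the same analysis.  Each
normalized source creates a hadron with amplitude $O(N_c^0)$, so by
Eq.~(\ref{count}) an $r$-hadron vertex is $O(N_c^{2-r})$, as in
Ref.~\cite{CL}.  All the widths are therefore $O(1/N_c^2)$.  In
addition, a vertex is smaller by at least one more power of $N_c$
whenever Eq.~(\ref{rule}) cannot be satisfied.  For example, the word
of $H$ is the product of $\ob{u}d$ and a conjugate of $u\ob{d}$, so
its hadrons may decay to $\pi^+\pi^-$ at leading order.  Glueballs and
flavor-neutral mesons have empty reduced words, so the partial widths
into two of them are only $O(1/N_c^4)$.

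Equal quark masses lead to further structure.  Suppose $n \geq 3$
flavors are degenerate.  Let $J[t,\Phi]$ be a source made from them,
with flavor tensor $t_{f_1 \cdots f_{2k}}$ and with Dirac, derivative
and gluon structure $\Phi$.  Let $W_k$ be the space of tensors that
vanish when the indices of any two neighboring sites are contracted.
Tensors in $W_k$ annihilate the innermost returning line, so again all
quark lines run between the two sources.  For $t \in W_k$ and $t' \in
W_{k'}$ the leading connected correlator is therefore
\begin{equation}
\langle J[t,\Phi] \, J[t',\Phi']^\dagger \rangle = \delta_{kk'}
\sum_{h \in D_k} (t', h t) \, K_h^{\Phi\Phi'}(x) \, ,
\label{kernel}
\end{equation}
where $(t',t)$ is the Hermitian inner product and the functions $K_h$
do not depend on $t$ or $t'$.

Equation~(\ref{kernel}) covers all single-trace sources made from
these flavors.  The orthogonal complement of $W_k$ is spanned by
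tensors with a Kronecker delta on some link.  Such a delta joins two
neighboring lines without a crossing, so it can be counted as part of
$\Phi$, leaving a tensor on a shorter ring.  Repeating this step
reduces any source to a sum of the stated kind.  In particular, the
hadrons created with $t \in W_k$ decouple from every source with fewer
than $2k$ quark fields.

The space $W_3$ contains an SU($n$) singlet.  Writing $\delta_{ij}$
for $\delta_{f_i f_j}$, it is
\begin{eqnarray}
t &=& (n^2-2) \, \delta_{14}\delta_{25}\delta_{36} \nonumber \\
&& {} - n \left( \delta_{14}\delta_{23}\delta_{56} +
\delta_{25}\delta_{34}\delta_{61} +
\delta_{36}\delta_{12}\delta_{45} \right) \nonumber \\
&& {} + 2 \left( \delta_{12}\delta_{34}\delta_{56} +
\delta_{23}\delta_{45}\delta_{61} \right) .
\label{singlet}
\end{eqnarray}
Contracting sites 1 and 2 gives $\delta_{36}\delta_{45}$ with
coefficient $(n^2-2)-n^2+2=0$, and $\delta_{34}\delta_{56}$ with
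coefficient $-2n+2n=0$.  The other links follow by cyclic symmetry.
The tensor is nonzero because its component along the word of $H$ is
$n^2-2$.  By Eqs.~(\ref{free}) and (\ref{kernel}), there are true
hexaquarks that are exact flavor singlets.

For $k \geq 2$, decompose $W_k$ into irreducible representations
$\rho$ of $D_k$:
\begin{equation}
W_k = \bigoplus_\rho \; \rho \otimes R_{k,\rho} \, .
\end{equation}
Every $h$ in Eq.~(\ref{kernel}) acts as the identity on the
multiplicity space $R_{k,\rho}$.  Each pole therefore comes as a
complete copy of $R_{k,\rho}$, with a common mass, spin, parity and
residue.  By Eq.~(\ref{free}), every nonzero $R_{k,\rho}$ occurs in an
infinite tower.  In general $R_{k,\rho}$ is reducible under SU($n$),
so flavor symmetry does not explain these degeneracies.

To find $R_{k,\rho}$ we need the trace on $W_k$ of $hU$, where $U \in
{\rm SU}(n)$.  Call a set $M$ of links a matching if no two of them
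share a site, and let $C_M$ be the space of flavor tensors on the
sites that $M$ leaves uncovered.  We claim that
\begin{equation}
\Tr_{W_k} (hU) = \sum_{M : \, hM = M} (-1)^{o(M)} \Tr_{C_M} (hU) \, ,
\label{char}
\end{equation}
where $o(M)$ is the number of orbits of $h$ on the links of $M$.

To prove this, let $C_m$ be the direct sum of the $C_M$ with $m$
links.  Fix an order of the links.  Define $\partial : C_m \to
C_{m-1}$ as the alternating sum, over the links $e$ of $M$, of the
maps that restore the two sites of $e$ and place a Kronecker delta on
them.  Then $\partial^2=0$ and $C_0/\partial C_1 \cong W_k$.  The map
$\partial$ commutes with $U$.  It also commutes with $h$, provided $h$
carries the sign with which it reorders the links.  If $hM=M$, this
sign times $(-1)^m$ is $(-1)^{o(M)}$.  The right side of
Eq.~(\ref{char}) is thus the alternating sum of the traces on the
$C_m$.  It equals the left side if the sequence of maps $\partial$ is
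exact at every $m \geq 1$.

Exactness is where $n \geq 3$ enters.  Number the links consecutively
and assign each a flavor $c_e$: flavor 1 for one odd link, flavor 2
for the other odd links, and flavor 3 for all even links.  On odd
links define $\eta_e(c_e)=1$, $\eta_e(3)=0$, and $\eta_e(f)=-k$
otherwise.  On even links let $\eta_e$ be the average of these $k$
functions.  Each $\eta_e$ then has its unique maximum at $c_e$.  Since
the sums of $\eta_e$ over odd and even links agree, there are site
weights $\omega_j$ such that
\begin{equation}
\omega_j(f) + \omega_{j+1}(f) = \eta_e(f) \, , \qquad e = (j,j+1) \, .
\end{equation}

Label a basis vector of $C_M$ by $(\sigma,M)$, where $\sigma$ lists
the flavors on all $2k$ sites after both ends of each $e \in M$ are
filled with $c_e$.  Give it the weight $\sum_j \omega_j(\sigma_j)$.
Let $B(\sigma)$ be the set of all links $e$ that have flavor $c_e$ at
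both ends.  Neighboring links have different $c_e$, so $B(\sigma)$ is
a matching, and at fixed $\sigma$ the set $M$ runs over all its
subsets.  Up to terms of strictly lower weight, $\partial$ leaves
$\sigma$ alone and deletes links from $M$ with alternating signs.
This is the augmented boundary map of a simplex.  It is exact if
$B(\sigma)$ is nonempty, and involves only $m=0$ otherwise.  Thus, if
$\partial \xi=0$ and $m \geq 1$, the highest-weight part of $\xi$ can
be removed by subtracting an element of $\partial C_{m+1}$.  Finitely
many such steps remove all of $\xi$, which proves Eq.~(\ref{char}).

Now set $U=1$ and write $n = z + 1/z$ with $z>1$.  The signed sum over
matchings of an open chain of $L$ sites obeys $a_L = n a_{L-1} -
a_{L-2}$, with $a_0=1$ and $a_1=n$, so that
\begin{equation}
a_L = \frac{z^{L+1} - z^{-L-1}}{z - z^{-1}} \, .
\end{equation}
For a ring the sum is $a_L - a_{L-2} = z^L + z^{-L}$.  The matchings
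invariant under a rotation by $2j$ sites are those of a ring of $2b$
sites, where $b = \gcd(j,k)$.  Those invariant under a reflection
avoid its two fixed sites, and are determined by a chain of $k-1$
sites.  Hence
\begin{equation}
\Tr_{W_k} h = \left\{ \begin{array}{ll}
z^{2b} + z^{-2b} & \mbox{(rotations)} \, , \\[3pt]
n^2 a_{k-1} & \mbox{(reflections)} \, ,
\end{array} \right.
\end{equation}
where the identity has $b=k$.  The degeneracies are
\begin{equation}
\dim R_{k,\rho} = \frac{1}{2k} \sum_{h \in D_k} \Tr_\rho h \;
\Tr_{W_k} h \, .
\end{equation}
At large $k$ they are asymptotic to $(\dim \rho) \, z^{2k}/2k$, with
$z^2 \simeq 6.85$ for three flavors.  By contrast, the SU($n$)
representations available to $2k$ quark fields have dimensions bounded
by a power of $k$.

For $n=3$ and $k=2$ one finds the ${\bf 27}$, ${\bf 10}$ and $\ob{\bf
10}$ as separate multiplets, so tetraquarks show no extra degeneracy.
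For $k=3$, put $y_m = |\Tr U^m|^2$.  Equation~(\ref{char}) gives
$y_1^3 - 6 y_1^2 + 9 y_1 - 2$ for the identity, $y_3 - 2$ for the
other two rotations, and $y_1 (y_2 - 1)$ for the three reflections.
Let $E = {\bf 3} \otimes \ob{\bf 3}$, and let $E_S$, $E_M$ and $E_A$
be its symmetric, mixed and antisymmetric cubes.  Projecting on the
trivial, two-dimensional and sign representations of $D_3$ gives
\begin{eqnarray}
R_{3,S} &=& E_S - E^2 + E - {\bf 1} \, , \nonumber \\
R_{3,M} &=& E_M - 2E^2 + 3E \, , \nonumber \\
R_{3,A} &=& E_A - E^2 + 2E - {\bf 1} \, .
\end{eqnarray}
With the standard SU(3) decompositions in Table~\ref{tab}, these become
\begin{eqnarray}
R_{3,S} &=& {\bf 1} \oplus {\bf 27} \oplus {\bf 64} \, , \nonumber \\
R_{3,M} &=& {\bf 8} \oplus {\bf 27} \oplus {\bf 35} \oplus
\ob{\bf 35} \, , \nonumber \\
R_{3,A} &=& {\bf 10} \oplus \ob{\bf 10} \, ,
\label{multiplets}
\end{eqnarray}
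of dimensions 92, 105 and 20.  Every true singlet hexaquark is thus
degenerate at large $N_c$ with an isospin-3 state, and every true
octet hexaquark also has exotic partners.

\begin{table}
\caption{Multiplicities of SU(3) representations in the tensor powers
of $E = {\bf 3} \otimes \ob{\bf 3}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & ${\bf 1}$ & ${\bf 8}$ & ${\bf 10} \oplus \ob{\bf 10}$ & ${\bf 27}$
 & ${\bf 35} \oplus \ob{\bf 35}$ & ${\bf 64}$ \\ \hline
$E$   & 1 & 1 & 0 & 0 & 0 & 0 \\
$E^2$ & 2 & 4 & 1 & 1 & 0 & 0 \\
$E_S$ & 3 & 3 & 1 & 2 & 0 & 1 \\
$E_M$ & 1 & 6 & 2 & 3 & 1 & 0 \\
$E_A$ & 1 & 2 & 2 & 1 & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

Part of the degeneracy survives when $m_u = m_d \neq m_s$.  Place
$\ob{s}$ and $s$ at opposite sites of a hexaquark source, with an
isovector light pair on each side.  No two neighbors can then be
contracted.  The only pairings are the identity and the reflection
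through the strange sites, which exchanges the two isovectors.  Both
act trivially on the symmetric product of the isovectors.  The $I=0$
and $I=2$ hexaquarks of this kind are therefore degenerate at large
$N_c$, for any $m_s$.

The absence of returning quark lines also allows one to bound the
masses, by the method of Weingarten~\cite{Weingarten,NL}.  We work in
Euclidean space with a lattice regulator that keeps the gauge-field
measure positive~\cite{VW}.  Let $S_f(x,0)$ be the quark propagator in
a fixed gauge field, and define
\begin{equation}
P_f(x) = N_c^{-2} \sum |S_f(x,0)|^2 \, ,
\end{equation}
where the sum runs over color and Dirac components.  Since $S_f(0,x) =
\gamma_5 S_f(x,0)^\dagger \gamma_5$, the average $\langle P_f \rangle$
is the quark-connected pseudoscalar correlator.  Let $\mu_f$ be the
exponential decay rate of its large $N_c$ limit.  When $f$ has a
degenerate partner, $\mu_f$ is the mass of the corresponding pion.

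Take a source with exactly $2k$ quark fields, whose word is reduced or
whose flavor tensor lies in $W_k$.  At leading order its correlator
$G(x)$ contains only the pairings in $D_k$.  In each of them, the
$j$th propagator has color indices $(a_j, a_{j+1})$ at one source and
$(a'_j, a'_{j+1})$ at the other.  At fixed Dirac indices, regard it as
a matrix $\widetilde{S}_j$ with row $(a_j, a'_j)$ and column
$(a_{j+1}, a'_{j+1})$.  The color sum is then a trace of a product of
matrices, which is bounded by the product of their Hilbert-Schmidt
norms.  Regrouping indices does not change those norms, so
\begin{equation}
N_c^{-2k} \left| \Tr \left( \widetilde{S}_1 \cdots \widetilde{S}_{2k}
\right) \right| \leq \prod_{j=1}^{2k} P_{f_j}^{1/2} \, .
\end{equation}
Derivatives and field strengths are finite differences of Wilson
lines.  They only insert unitary matrices in the trace and shift the
end points by bounded amounts, so they do not affect the decay rate of
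this bound.

Averaging over gauge fields and applying H\"older's inequality gives
\begin{equation}
|G(x)| \leq A \prod_{j=1}^{2k} \left\langle P_{f_j}^{\,k}
\right\rangle^{1/2k} + O(1/N_c) \, ,
\end{equation}
with $A$ independent of $x$ and $N_c$.  By Eq.~(\ref{count}),
connected correlations among the factors of $P_f$ are suppressed by
$1/N_c^2$, so $\langle P_f^{\,k} \rangle \to \langle P_f \rangle^k$.
Now take $N_c \to \infty$ first, and then let $x$ grow along the
Euclidean time axis.  The limiting $G$ is a sum of positive
single-hadron terms, and each must fall at least as fast as the bound.
Every hadron created by the source at leading order therefore has a
mass
\begin{equation}
m \; \geq \; \frac{1}{2} \sum_{j=1}^{2k} \mu_{f_j} \, ,
\label{bound}
\end{equation}
which is $m \geq k m_\pi$ for degenerate flavors.  For maximal isospin
this inequality was obtained by Detmold~\cite{Detmold}.  Here it holds
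in non-exotic channels as well.  The singlet scalar hexaquarks of
Eq.~(\ref{singlet}), for instance, weigh at least $3m_\pi$, however
light the mesons with the same quantum numbers may be.

Some limits of these results should be kept in mind.  The estimates of
widths and mixings are upper bounds, and we have not computed their
coefficients.  Because nonorientable surfaces contribute, the
degeneracies are expected to be split already at order $1/N_c$.  At
$N_c=3$ the sources can be rewritten as products of color-singlet
bilinears, so the analysis does not establish narrow resonances in
nature.  Nor does it isolate a tetraquark component of the $f_0(980)$,
since true non-exotic states begin with six quark fields.  It does
show that in QCD(AS) the number of valence quarks remains well defined
at large $N_c$, despite unsuppressed quark loops and even when flavor
quantum numbers do not fix it.  A lattice study could test this by
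following the splitting of the $I=0$ and $I=2$ hexaquarks as $N_c$
increases.

\begin{thebibliography}{99}

\bibitem{tHooft}
G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 72}, 461 (1974).

\bibitem{Witten}
E.~Witten, Nucl.\ Phys.\ B {\bf 160}, 57 (1979).

\bibitem{Hybrid}
T.D.~Cohen, Phys.\ Lett.\ B {\bf 427}, 348 (1998).

\bibitem{Weinberg}
S.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 110}, 261601 (2013).

\bibitem{Coleman}
S.~Coleman, {\it Aspects of Symmetry} (Cambridge University Press,
Cambridge, 1985), Ch.~8.

\bibitem{Knecht}
M.~Knecht and S.~Peris, Phys.\ Rev.\ D {\bf 88}, 036016 (2013).

\bibitem{CLPR}
T.~Cohen, F.J.~Llanes-Estrada, J.R.~Pel\'aez, and J.~Ruiz de Elvira,
Phys.\ Rev.\ D {\bf 90}, 036003 (2014) [arXiv:1405.4831].

\bibitem{CLF}
T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ D {\bf 90}, 016001 (2014)
[arXiv:1403.8090].

\bibitem{MPR}
L.~Maiani, A.D.~Polosa, and V.~Riquer, JHEP {\bf 1606}, 160 (2016).

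\bibitem{LMS}
W.~Lucha, D.~Melikhov, and H.~Sazdjian, Prog.\ Part.\ Nucl.\ Phys.\
{\bf 120}, 103867 (2021) [arXiv:2102.02542].

\bibitem{Allaman}
H.~Allaman, M.~Ekhterachian, F.~Nardi, R.~Rattazzi, and S.~Stelzl,
arXiv:2407.18298.

\bibitem{CR}
E.~Corrigan and P.~Ramond, Phys.\ Lett.\ B {\bf 87}, 73 (1979).

\bibitem{ASV}
A.~Armoni, M.~Shifman, and G.~Veneziano, Nucl.\ Phys.\ B {\bf 667},
170 (2003); Phys.\ Rev.\ Lett.\ {\bf 91}, 191601 (2003).

\bibitem{CL}
T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ D {\bf 89}, 054018 (2014)
[arXiv:1401.1815].

\bibitem{RS}
N.~Read and H.~Saleur, Nucl.\ Phys.\ B {\bf 777}, 263 (2007)
[cond-mat/0701259].

\bibitem{Jones}
V.F.R.~Jones, {\it The annular structure of subfactors},
arXiv:math/0105071.

\bibitem{Roux}
P.~Roux, J.L.~Jacobsen, S.~Ribault, and H.~Saleur, arXiv:2404.01935.

\bibitem{Kostov}
I.K.~Kostov, Mod.\ Phys.\ Lett.\ A {\bf 4}, 217 (1989).

\bibitem{Melia}
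T.~Melia, Phys.\ Rev.\ D {\bf 88}, 014020 (2013).

\bibitem{MKS}
W.~Magnus, A.~Karrass, and D.~Solitar, {\it Combinatorial Group
Theory} (Interscience, New York, 1966), Sec.~1.4.

\bibitem{Weingarten}
D.~Weingarten, Phys.\ Rev.\ Lett.\ {\bf 51}, 1830 (1983).

\bibitem{NL}
S.~Nussinov and M.A.~Lampert, Phys.\ Rept.\ {\bf 362}, 193 (2002).

\bibitem{VW}
C.~Vafa and E.~Witten, Nucl.\ Phys.\ B {\bf 234}, 173 (1984).

\bibitem{Detmold}
W.~Detmold, Phys.\ Rev.\ Lett.\ {\bf 114}, 222001 (2015)
[arXiv:1408.6919].

\end{thebibliography}

\end{document}
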